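\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ext}{ext}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\fourier}{\mathscr{F}}
\newcommand{\class}{\mathscr{K}}
\newcommand{\ph}{\varphi}
\newcommand{\thet}{\vartheta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Extension technique by counting zeros]{Extension technique for complete Bernstein functions: a proof by counting zeros}
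\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwaśnicki and Mucha showed that the Dirichlet-to-Neumann maps for the operators $\partial_s^2 + A(ds) \Delta_x$ are precisely the complete Bernstein functions of $-\Delta$, and that the map determines the coefficient $A(ds)$. They deduce this from Krein's inverse spectral theorem for strings, whose uniqueness part rests on de Branges's theory of Hilbert spaces of entire functions.

We give a short proof of the same result, for arbitrary strings, which uses neither. Uniqueness is obtained by counting real zeros of one entire function. The tools are the intermediate value theorem, Hadamard's factorisation and the Phragmén--Lindelöf principle.
\end{abstract}

\maketitle

\section{Introduction}

The outward normal derivative of the harmonic extension of a function $f$ from $\R^d$ to the half-space is $(-\Delta)^{1/2} f$. If harmonicity refers instead to the operator $\nabla_{t,x} (t^{1 - \alpha} \nabla_{t,x})$, with $\alpha \in (0, 2)$, then the weighted normal derivative is a multiple of $(-\Delta)^{\alpha/2} f$. This is the extension technique of Caffarelli and Silvestre~\cite{cs}, found earlier in probabilistic terms by Molchanov and Ostrovskii~\cite{mo}. Kwaśnicki and Mucha~\cite{km} determined what happens for a general weight: one obtains all complete Bernstein functions of $-\Delta$, each of them exactly once. For later developments we refer to~\cite{ah,k19}, and for an exposition to~\cite{k24}.

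The proof in~\cite{km} is a reduction, by means of the Fourier transform, to \emph{Krein's correspondence} between strings and complete Bernstein functions~\cite{krein,kk,kw}. That result is quoted, and it contains the whole difficulty. Its hard part is uniqueness. The proofs for general strings that we know of, in Chapter~6 of~\cite{dm} or by way of canonical systems~\cite{ek,remling,romanov}, all depend on the work of de Branges; see~\cite{tourigny} for the history. One constructs a self-adjoint operator and its eigenfunction expansion, and identifies the transforms of functions on initial pieces of the string with Hilbert spaces of entire functions. Two chains of such spaces are then compared using the ordering theorem, Theorem~35 in~\cite{db}, which in turn requires the theory of functions of bounded type and a delicate estimate for subharmonic functions.

The purpose of this article is to prove the main theorem of~\cite{km}, Krein's correspondence included, without any of these steps. Beyond basic analysis, we only use the textbook facts listed in Section~\ref{sec:pre}.

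\subsection{Extension technique}

A \emph{string} consists of a length $R \in (0, \infty]$ and a locally finite nonnegative Borel measure $A$ on $[0, R)$. Given $f \in \leb^2(\R^d)$, let $u$ be the solution of
\begin{equation}\label{eq:pde}
 \partial_s^2 u(s, x) + A(ds) \Delta_x u(s, x) = 0
\end{equation}
in $(0, R) \times \R^d$ which is bounded in $\leb^2(\R^d)$ and has boundary value $f$ at $s = 0$. If $R$ and $\int (R - s) A(ds)$ are both finite, $u$ is also required to vanish at $s = R$. The Dirichlet-to-Neumann operator is
\begin{equation}\label{eq:dn}
 L f = -\lim_{s \to 0^+} \frac{u(s, \cdot) - f}{s} - A(\{0\}) \Delta f ,
\end{equation}
defined for those $f$ for which both terms exist in $\leb^2(\R^d)$. The second term is not displayed in~\cite{km}. It amounts to taking the derivative $\partial_s u$ at $0^-$, and it is needed if atoms at $0$ are allowed, because~\eqref{eq:pde} does not see them.

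\begin{Theorem}[Theorem~1 in~\cite{km}]\label{Thm:main}
The Dirichlet-to-Neumann operator of any string is equal to $\psi(-\Delta)$, with equal domains, for a complete Bernstein function $\psi$. Every complete Bernstein function arises in this way from exactly one string.
\end{Theorem}

The precise meaning of~\eqref{eq:pde} is given in Definition~\ref{def:harm}, and Theorem~\ref{Thm:main} is the combination of Theorems~\ref{thm:krein} and~\ref{thm:ext}. Operators of the form $\nabla_{t,x} (a(t) \nabla_{t,x})$ are a special case, see Section~\ref{sec:change}. We do not revisit the results of~\cite{km} on quadratic forms and Schrödinger operators.

\subsection{Method of proof}

Let $N$ and $D$ be the values at a fixed point $s$ of the Neumann and Dirichlet solutions of $y'' = \lambda y A$, regarded as functions of $\lambda$. Like a convergent of a continued fraction, $N / D$ approximates $\psi$ with error at most $s / |D|^2$ when $\re \lambda \ge 0$. Hence, for two strings with the same $\psi$, the entire function
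\[
 F = N_1 D_2 - N_2 D_1
\]
grows there no faster than the larger of $|D_1 / D_2|$ and $|D_2 / D_1|$. These ratios can be large only if one of $D_1$, $D_2$ has more zeros than the other. However, by the intermediate value theorem, the surplus forces about as many real zeros of $F$, and these use up all the available growth. This determines $F$ up to a constant factor, and an inspection of signs shows that the factor is zero.

The idea of showing that such a function $F$ vanishes comes from Bennewitz's proof~\cite{bennewitz} of the Borg--Marchenko theorem, which is close to the argument of Borg~\cite{borg}. For Schrödinger operators, asymptotic formulae show that $D_1 / D_2$ is bounded along non-real rays, and for strings no such bound is available in advance. Our contribution is the zero count that replaces it (Section~\ref{sec:unique}), which we have not found in the literature. The other ingredients are known, and we prove them in order to keep the article self-contained. The direct problem follows the classical lines of~\cite{kk,dm}, and the angle $\thet$ below is the usual phase of a Hermite--Biehler function~\cite{db}. Existence is proved in the customary way, by Stieltjes's continued fraction~\cite{stieltjes} and compactness, compare~\cite{kw}. The Fourier transform argument is that of~\cite{km}.

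\medskip

The article is organised as follows. Section~\ref{sec:pre} lists the results that we quote. Krein's correspondence is proved in Section~\ref{sec:krein}, and it is applied to equation~\eqref{eq:pde} in Section~\ref{sec:ext}.

\section{Preliminaries}
\label{sec:pre}

We write $\fourier$ for the unitary Fourier transform on $\leb^2(\R^d)$, $d \ge 1$, and $\langle \cdot, \cdot \rangle$ for the inner product. The operator $\psi(-\Delta)$ multiplies $\fourier f(\xi)$ by $\psi(|\xi|^2)$, and it is defined whenever the product is square integrable. Clearly, this operator determines a continuous $\psi$. We agree that $1 / \infty = 0$ and $1 / 0 = \infty$. Products over zeros may be finite or empty.

\subsection{Complete Bernstein functions}

A function on $[0, \infty)$ is a \emph{complete Bernstein function} if it can be written as
\begin{equation}\label{eq:cbf}
 \psi(\lambda) = c_1 + c_2 \lambda + \int_{(0, \infty)} \frac{\lambda}{\lambda + r} \, m(dr) ,
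\end{equation}
where $c_1, c_2 \ge 0$ and $m$ is a nonnegative measure with $\int (1 + r)^{-1} m(dr) < \infty$. We need two properties of this class; see Chapters~6 and~7 in~\cite{ssv}.
\begin{enumerate}[label={\rm (B\arabic*)}]
\item\label{b:pick} A continuous $\psi : [0, \infty) \to [0, \infty)$ is a complete Bernstein function if and only if it has a holomorphic extension to $\C \setminus (-\infty, 0]$ such that $\im \psi \ge 0$ in the upper half-plane. If such a $\psi$ is rational, then $m$ is carried by those $r$ for which $-r$ is a pole of $\psi$.
\item\label{b:limit} A continuous function on $[0, \infty)$ which is a pointwise limit of complete Bernstein functions is a complete Bernstein function.
\end{enumerate}

\subsection{Entire functions}

The following are the theorems of Hadamard and of Phragmén and Lindelöf, for order less than one; see Lectures~4 and~6 in~\cite{levin}.
\begin{enumerate}[label={\rm (E\arabic*)}]
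\item\label{e:had} A non-zero entire function of order $\varrho < 1$ has the form $c \lambda^n \prod_k (1 - \lambda / z_k)$, where $\sum_k |z_k|^{-p} < \infty$ for all $p > \varrho$.
\item\label{e:pl} An entire function of order less than $1$ which is bounded on a line is constant.
\end{enumerate}
Since $\log(1 + x) \le x^p / p$ for $x \ge 0$ and $p \in (0, 1]$, deleting factors in~\ref{e:had} does not increase the order. We also note that if $a_k > 0$ and $\nu(r) = \#\{k : a_k \le r\}$, then
\begin{equation}\label{eq:log}
 \log \prod_k \Bigl| 1 + \frac{i \tau}{a_k} \Bigr| = \int_0^\infty \frac{\tau^2}{r (r^2 + \tau^2)} \, \nu(r) dr
\end{equation}
for $\tau \in \R$, because the integral of the kernel over $(a, \infty)$ is $\tfrac{1}{2} \log(1 + \tau^2 / a^2)$.

\section{Krein's correspondence}
\label{sec:krein}

\subsection{Fundamental result}

Given a string and $\lambda \in \C$, by a \emph{solution} (of $y'' = \lambda y A$) we mean a continuous function $y$ on $[0, R)$ such that, for some constants $\alpha$ and $\beta$,
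\begin{equation}\label{eq:ode}
 y(s) = \alpha + \beta s + \lambda K y(s) , \qquad \text{where } K y(s) = \int_{[0, s)} (s - t) y(t) A(dt) .
\end{equation}
We write $y'(s) = \beta + \lambda \int_{[0, s)} y \, dA$. This is the left derivative of $y$ for $s > 0$, while $y'(0) = \beta$. A solution is \emph{admissible} if it is bounded and, when $R < \infty$, it tends to zero at $R$.

\begin{theorem}[Krein, de Branges]\label{thm:krein}
\leavevmode
\begin{enumerate}[label={\rm (\alph*)}]
\item\label{k:direct} For every string and every $\lambda \ge 0$ there is exactly one admissible solution $\ph_\lambda$ with $\ph_\lambda(0) = 1$. It is convex and non-increasing, and $0 \le \ph_\lambda(s) \le 1 - s / R$. The \emph{characteristic function} $\psi(\lambda) = -\ph_\lambda'(0)$ is a complete Bernstein function, and $\psi(0) = 1 / R$.
\item\label{k:unique} Two strings with the same characteristic function are equal.
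\item\label{k:exist} Every complete Bernstein function is the characteristic function of a string.
\end{enumerate}
\end{theorem}

The three parts are proved in the next three subsections.

\subsection{Direct problem}
\label{sec:direct}

Let $S < R$, $M = A([0, S))$ and $s \le S$. The iterate $K^n y(s)$ is the integral of $(s - t_n) \cdots (t_2 - t_1) y(t_1)$ over $0 \le t_1 < \ldots < t_n < s$. The product of the $n$ differences is at most $(S / n)^n \le S^n / n!$, and the region has measure at most $M^n / n!$. Thus the norm of $K^n$ on $C([0, S])$ is at most $(S M)^n / (n!)^2$, and~\eqref{eq:ode} has the unique solution
\begin{equation}\label{eq:series}
 y = \sum_{n = 0}^\infty \lambda^n K^n (\alpha + \beta s) .
\end{equation}
Since $\sum_n x^n / (n!)^2 \le e^{2 \sqrt{x}}$, the value $y(s)$ is an entire function of $\lambda$ of order at most $\tfrac{1}{2}$. Let $N(s, \lambda)$ and $D(s, \lambda)$ be the solutions with $(\alpha, \beta) = (1, 0)$ and $(\alpha, \beta) = (0, 1)$, respectively. They are real for real $\lambda$, and $N(s, 0) = 1$, $D(s, 0) = s$. We omit arguments when this causes no confusion.

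If $y$ is a solution and $w$ is absolutely continuous, Fubini's theorem gives
\begin{equation}\label{eq:green}
 y'(s) w(s) - y'(0) w(0) = \int_0^s y' w' \, dt + \lambda \int_{[0, s)} y w \, dA .
\end{equation}
The right-hand side is symmetric in $y$ and $w$, and so $N D' - N' D = 1$. In particular, $N$ and $D$ have no common zeros. For a fixed $s \in (0, R)$ we can therefore define $\thet(r)$, $r \ge 0$, to be the continuous argument of $N(s, -r) + i D(s, -r)$ with $\thet(0) = \arctan s$.

\begin{lemma}\label{lem:phase}
Fix $s \in (0, R)$. The function $q_s(\lambda) = N(s, \lambda) / D(s, \lambda)$ is a complete Bernstein function, and
\begin{equation}\label{eq:moment}
 s^2 \, \frac{d q_s}{d \lambda}(0) = \int_{[0, s)} (s - t)^2 A(dt) .
\end{equation}
All zeros of $D(s, \cdot)$ are negative and simple, and $\lfloor \thet(r) / \pi \rfloor$ of them lie in $[-r, 0]$.
\end{lemma}

\begin{proof}
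The solution $y(t) = D(s) N(t) - N(s) D(t)$ satisfies $y(0) = D(s)$, $y'(0) = -N(s)$, $y(s) = 0$ and $y'(s) = -1$. By~\eqref{eq:green} with $w = \overline{y}$,
\begin{equation}\label{eq:pq}
 N(s) \overline{D(s)} = P + \lambda Q , \qquad P = \int_0^s |y'|^2 dt > 0 , \quad Q = \int_{[0, s)} |y|^2 dA \ge 0 .
\end{equation}
Thus $D(s, \lambda) = 0$ is only possible if $\lambda < 0$ and $Q > 0$. By~\ref{b:pick}, $q_s = (P + \lambda Q) / |D(s)|^2$ is a complete Bernstein function.

Divide the imaginary part of~\eqref{eq:pq} by $\im \lambda$ and let $\im \lambda \to 0$. We find that
\[
 D \, \partial_\lambda N - N \, \partial_\lambda D = Q \qquad \text{for real $\lambda$.}
\]
For $\lambda = 0$ we have $y(t) = s - t$, and this is~\eqref{eq:moment}. It also follows that the zeros of $D(s, \cdot)$ are simple, and that $d\thet / dr = Q / (N^2 + D^2)$, evaluated at $\lambda = -r$. Hence $\thet$ is non-decreasing, with positive derivative wherever $D(s, -r) = 0$, that is, wherever $\thet(r)$ is a multiple of $\pi$. Since $\thet(0) \in (0, \pi)$, the last assertion follows.
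\end{proof}

\begin{lemma}\label{lem:approx}
As $s \to R^-$, the functions $q_s$ converge uniformly in the half-plane $\re \lambda \ge 0$ to a function $\psi$. In this half-plane $|D(s, \lambda)| \ge s$ and
\begin{equation}\label{eq:approx}
 |q_s(\lambda) - \psi(\lambda)| \le \frac{s (1 - s / R)}{|D(s, \lambda)|^2} \, .
\end{equation}
Furthermore, $q_s(\lambda) \ge \psi(\lambda)$ for $\lambda \ge 0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:green} with $y = D$ and $w = \overline{D}$, and by the Schwarz inequality,
\[
 \tfrac{1}{2} (|D|^2)'(t) = \re \bigl( D'(t) \overline{D(t)} \bigr) \ge \int_0^t |D'|^2 \ge \frac{|D(t)|^2}{t} \, .
\]
Therefore $|D(t)| / t$ is non-decreasing, and by~\eqref{eq:ode} its limit at $0^+$ is $1$. Consequently, $|D(s)| \ge s$ and
\[
 \int_s^R \frac{dt}{|D(t)|^2} \le \frac{s^2}{|D(s)|^2} \Bigl( \frac{1}{s} - \frac{1}{R} \Bigr) \le \frac{1}{s} - \frac{1}{R} \, .
\]
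Since $(N / D)' = -D^{-2}$, the limit $\psi$ exists and $q_s - \psi = \int_s^R (D(t))^{-2} dt$. This implies all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:krein}\ref{k:direct}]
By~\ref{b:limit}, the limit $\psi$ in Lemma~\ref{lem:approx} is a complete Bernstein function, and $\psi(0) = 1 / R$ because $q_s(0) = 1 / s$. For $\lambda \ge 0$ we have $D(s) \ge s$, and so the solution
\[
 \ph_\lambda(s) = N(s) - \psi(\lambda) D(s) = (q_s(\lambda) - \psi(\lambda)) D(s)
\]
lies between $0$ and $1 - s / R$. It is thus admissible, with $\ph_\lambda(0) = 1$ and $\ph_\lambda'(0) = -\psi(\lambda)$. A nonnegative solution is convex, and an admissible one must then be non-increasing. Any other solution equal to $1$ at $0$ differs from $\ph_\lambda$ by a non-zero multiple of $D$, and so it is not admissible.
\end{proof}

\subsection{Uniqueness}
\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:krein}\ref{k:unique}]
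Suppose that strings $A_1$ and $A_2$ have the same characteristic function $\psi$. Both have length $R = 1 / \psi(0)$, and by analytic continuation the two limits in Lemma~\ref{lem:approx} agree whenever $\re \lambda \ge 0$. Fix $s \in (0, R)$. Let $N_j(\lambda)$, $D_j(\lambda)$ and $\thet_j(r)$ correspond to $A_j$ and to this value of $s$, and let
\[
 F = N_1 D_2 - N_2 D_1 = D_1 D_2 \biggl( \Bigl( \frac{N_1}{D_1} - \psi \Bigr) - \Bigl( \frac{N_2}{D_2} - \psi \Bigr) \biggr) .
\]
This is an entire function of order at most $\tfrac{1}{2}$, and $F(0) = 0$. By Lemma~\ref{lem:approx},
\begin{align}
 |F| & \le s \, |D_2 / D_1| + s \, |D_1 / D_2| && \text{on the imaginary axis,} \label{eq:imag} \\
 F & \le s \, D_2 / D_1 && \text{on $(0, \infty)$.} \label{eq:real}
\end{align}
We claim that $F$ is identically zero. Suppose that it is not.

\emph{Step 1. Real zeros of $F$.} Let $\delta = \thet_2 - \thet_1$. Then $\delta(0) = 0$, and $F(-r)$ is a positive multiple of $\sin \delta(r)$. For every integer $k \ge 1$ such that $|\delta|$ takes the value $k \pi$, let $r_k$ be the first point where it does so. The numbers $-r_k$ are distinct negative zeros of $F$.

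By Lemma~\ref{lem:phase}, $D_j$ has $n_j(r) = \lfloor \thet_j(r) / \pi \rfloor$ zeros in $[-r, 0]$. Choose $r_0 > 0$ so that $n_1 = n_2 = 0$ on $[0, r_0]$. We have $|n_1(r) - n_2(r)| \le 1 + \lfloor |\delta(r)| / \pi \rfloor$, and by the intermediate value theorem $r_k \le r$ whenever $1 \le k \le |\delta(r)| / \pi$. Hence
\begin{equation}\label{eq:count}
 |n_1(r) - n_2(r)| \le \#\{k \ge 0 : r_k \le r\} \qquad \text{for all $r \ge 0$.}
\end{equation}

\emph{Step 2. There are no other zeros.} By~\ref{e:had}, we can write
\[
 F(\lambda) = \lambda \Pi(\lambda) G(\lambda) , \qquad \text{where } \Pi(\lambda) = \prod_{k \ge 1} \Bigl( 1 + \frac{\lambda}{r_k} \Bigr)
\]
and $G$ is entire, of order at most $\tfrac{1}{2}$. Likewise,
\begin{equation}\label{eq:prod}
 D_j(\lambda) = s \prod_k \Bigl( 1 + \frac{\lambda}{a_{j,k}} \Bigr) ,
\end{equation}
where $0 < a_{j,1} < a_{j,2} < \ldots$ has counting function $n_j$. The kernel in~\eqref{eq:log} is nonnegative, so~\eqref{eq:count} gives
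\[
 \bigl| \log |D_1(i \tau)| - \log |D_2(i \tau)| \bigr| \le \log \bigl| (1 + i \tau / r_0) \Pi(i \tau) \bigr|
\]
for $\tau \in \R$. Together with~\eqref{eq:imag}, this yields $|G(i \tau)| \le 2 s \, |1 + i \tau / r_0| / |\tau|$. Thus $G$ is bounded on the imaginary axis, and by~\ref{e:pl} it is a constant $\kappa$, which is real and non-zero. Exchanging the two strings changes the signs of $F$ and $\delta$ and preserves $\Pi$, so we may assume that
\begin{equation}\label{eq:f}
 F(\lambda) = \kappa \lambda \Pi(\lambda) , \qquad \kappa > 0 .
\end{equation}

\emph{Step 3. The sign.} By~\eqref{eq:f}, $F(-r) < 0$ for small $r > 0$, and so $\delta(r) < 0$ for small $r > 0$. The function $\delta$ cannot return to zero: if $\delta(r) = 0$ and $r > 0$, then $F(-r) = 0$, so $r = r_k$ for some $k \ge 1$, whereas $|\delta(r_k)| = k \pi$. Therefore $\thet_2 \le \thet_1$ and $n_2 \le n_1$ everywhere. This means that whenever $a_{2,k}$ exists, so does $a_{1,k}$, and $a_{1,k} \le a_{2,k}$. By~\eqref{eq:prod}, $D_2 \le D_1$ on $(0, \infty)$. Now~\eqref{eq:f} and~\eqref{eq:real} give
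\[
 \kappa \lambda \le F(\lambda) \le s \qquad \text{for all $\lambda > 0$,}
\]
which is impossible. The claim is proved.

\emph{Step 4. Conclusion.} We have shown that $N_1 / D_1 = N_2 / D_2$ for every $s \in (0, R)$. By~\eqref{eq:moment}, the two functions $s \mapsto \int (\max\{s - t, 0\})^2 A_j(dt)$ agree on $(-\infty, R)$. Their third distributional derivatives are $2 A_1$ and $2 A_2$, and so $A_1 = A_2$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:krein}\ref{k:exist}]
Let $\class$ be the class of characteristic functions. It contains every constant $c \ge 0$: take $A = 0$ and $R = 1 / c$. If $\psi \in \class$ and $b, \ell \ge 0$, then
\begin{equation}\label{eq:rules}
 \psi + b \lambda \in \class \qquad \text{and} \qquad \psi / (1 + \ell \psi) \in \class .
\end{equation}
Indeed, adding a mass $b$ at $0$ leaves $\ph_\lambda$ unchanged and lowers $\beta$ in~\eqref{eq:ode} by $b \lambda$. If the string is shifted to the right by $\ell$, with no mass in $[0, \ell)$, then an admissible solution is given by $1 + (\ell - s) \psi(\lambda)$ for $s \le \ell$ and by $\ph_\lambda(s - \ell)$ for $s \ge \ell$.

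\emph{Step 1. Rational functions.} Suppose that the measure $m$ in~\eqref{eq:cbf} consists of $n$ atoms. We show that $\psi \in \class$ by induction on $n$. By~\eqref{eq:rules} we may assume that $c_2 = 0$, which settles the case $n = 0$. For $n \ge 1$, let $\ell = 1 / \psi(\infty)$ and $\chi = \psi / (1 - \ell \psi)$. The map $z \mapsto z / (1 - \ell z)$ preserves the upper half-plane and takes $[0, 1 / \ell)$ into $[0, \infty)$, so $\chi$ is a rational complete Bernstein function by~\ref{b:pick}. Its poles are the zeros of
\[
 1 - \ell \psi(\lambda) = \ell \int \frac{r}{\lambda + r} \, m(dr) ,
\]
and there are at most $n - 1$ of them. Thus $\chi \in \class$, and $\psi = \chi / (1 + \ell \chi) \in \class$.

\emph{Step 2. Passage to the limit.} Let $\psi$ be any complete Bernstein function. Truncating the integral in~\eqref{eq:cbf} and replacing it by Riemann--Stieltjes sums, we get functions $\psi_k \in \class$ which converge to $\psi$ pointwise. Let $A_k$ be the corresponding strings, with lengths $R_k$. Put $M_k(s) = A_k([0, s))$ for $s < R_k$ and $M_k(s) = \infty$ for $s \ge R_k$. By Helly's theorem we may assume that $M_k$ converges pointwise to a non-decreasing $M : [0, \infty) \to [0, \infty]$. Let $R = \sup \{s : M(s) < \infty\}$. On $[0, R)$ the measures $A_k$ converge vaguely to a locally finite measure $A$.

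Fix $\lambda > 0$, and let $y_k$ be the function $\ph_\lambda$ for the string $A_k$, extended by zero to $[0, \infty)$. We have $0 \le y_k \le 1$ and $-\psi_k(\lambda) \le y_k' \le 0$, so a subsequence of $y_k$ converges locally uniformly to a continuous function $y$, with $0 \le y \le 1$ and $y(0) = 1$. For $s < R_k$,
\[
 \lambda y_k(s) M_k(s) \le \lambda \int_{[0, s)} y_k \, dA_k = \psi_k(\lambda) + y_k'(s) \le \psi_k(\lambda) .
\]
Hence $y(s) = 0$ for $s > R$. By continuity, $R > 0$, and $y(R) = 0$ if $R < \infty$. For $s < R$ the function $t \mapsto \max\{s - t, 0\} y(t)$ is continuous and compactly supported in $[0, R)$. We may therefore pass to the limit in equation~\eqref{eq:ode} for $y_k$, and we obtain
\[
 y(s) = 1 - \psi(\lambda) s + \lambda \int_{[0, s)} (s - t) y(t) A(dt) .
\]
Thus $y$ is the admissible solution for the string $A$, and $-y'(0) = \psi(\lambda)$. Since $A$ does not depend on $\lambda$, its characteristic function is equal to $\psi$ on $(0, \infty)$, and by continuity also at $0$.
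\end{proof}

\section{Extension technique}
\label{sec:ext}

\subsection{Harmonic extension}

Fix a string, with $\ph_\lambda$ and $\psi$ as in Theorem~\ref{thm:krein}. We abbreviate $u(s, \cdot)$ to $u(s)$.

\begin{definition}\label{def:harm}
A bounded, weakly continuous function $u : (0, R) \to \leb^2(\R^d)$ is \emph{harmonic} if
\begin{equation}\label{eq:weak}
 \int_0^R \langle u(s), h \rangle g''(s) ds + \int_{(0, R)} \langle u(s), \Delta h \rangle g(s) A(ds) = 0
\end{equation}
for all $g \in C_c^\infty((0, R))$ and $h \in C_c^\infty(\R^d)$. When $R$ and $\int (R - s) A(ds)$ are both finite, we also require that $\|u(s)\|_2 \to 0$ as $s \to R^-$.
\end{definition}

Weak continuity only serves to fix the values of $u$ on the null sets charged by $A$. If $A$ has a density, it is no restriction: by~\eqref{eq:weak} each $\langle u(s), h \rangle$ is then equal almost everywhere to a continuous function, so a bounded measurable solution has a weakly continuous version.

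For $f \in \leb^2(\R^d)$, define $u = \ext(f)$ by $\fourier u(s)(\xi) = \ph_{|\xi|^2}(s) \fourier f(\xi)$.

\begin{theorem}\label{thm:ext}
The harmonic functions are precisely the functions $u = \ext(f)$ with $f \in \leb^2(\R^d)$, and $u(s) \to f$ in $\leb^2(\R^d)$ as $s \to 0^+$. The operator $L$ defined in~\eqref{eq:dn} is equal to $\psi(-\Delta)$, with equal domains. This remains true if the difference quotient in~\eqref{eq:dn} is replaced by the left derivative $\partial_s u(s)$.
\end{theorem}

\begin{proof}
Let $u = \ext(f)$. Since $0 \le \ph_\lambda(s) \le 1 - s / R$, the function $u$ is continuous from $[0, R)$ to $\leb^2(\R^d)$, with $u(0) = f$ and $\|u(s)\|_2 \le (1 - s / R) \|f\|_2$. Equation~\eqref{eq:weak} follows from~\eqref{eq:ode} by the theorems of Plancherel and Fubini. Thus $u$ is harmonic.

Conversely, let $u$ be harmonic, let $B \subseteq \R^d$ be a ball, and let $v(s) \in \leb^2(B)$ be the restriction of $\fourier u(s)$ to $B$. By density, \eqref{eq:weak} holds for all $h$ in the Sobolev space $H^2(\R^d)$, in particular whenever $\fourier h \in \leb^2(\R^d)$ vanishes outside $B$. It follows that the weakly continuous function
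\[
 v(s) - |\xi|^2 \int_{(0, s)} (s - t) v(t) A(dt)
\]
has zero second distributional derivative, and so it is affine in $s$. Hence $v$ extends continuously to $s = 0$, and it satisfies~\eqref{eq:ode} with some $\alpha, \beta \in \leb^2(B)$ and with $\lambda$ replaced by multiplication by $|\xi|^2$; an atom at $0$ only changes $\beta$. This multiplication is a bounded operator on $\leb^2(B)$, so iteration again leads to~\eqref{eq:series}:
\[
 v(s) = N(s, |\xi|^2) \alpha + D(s, |\xi|^2) \beta = \ph_{|\xi|^2}(s) \alpha + D(s, |\xi|^2) \gamma ,
\]
where $\gamma = \beta + \psi(|\xi|^2) \alpha$. In particular, $D(s, |\xi|^2) \gamma$ is bounded in $\leb^2(B)$. By~\eqref{eq:series},
\[
 D(s, |\xi|^2) \ge s + |\xi|^2 \int_{[0, s)} (s - t) t \, A(dt) .
\]
If $R$ or $\int (R - t) A(dt)$ is infinite, the right-hand side tends to infinity as $s \to R^-$ for all $\xi \ne 0$, and $\gamma = 0$ by Fatou's lemma. Otherwise $v(s)$ and $\ph_{|\xi|^2}(s) \alpha$ both tend to zero as $s \to R^-$, and again $\gamma = 0$. The functions $\alpha = v(0)$ obtained for different balls are consistent, and their norms do not exceed $\sup_s \|u(s)\|_2$. They are therefore restrictions of $\fourier f$ for a single $f \in \leb^2(\R^d)$, and $u = \ext(f)$.

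Finally, let $u = \ext(f)$ and $b = A(\{0\})$. By convexity, the difference quotients of $\ph_\lambda$ on $[s / 2, s]$ are bounded by $2 / s$, so the left derivative $\partial_s u(s)$ exists in $\leb^2(\R^d)$ and has Fourier transform $\ph_{|\xi|^2}'(s) \fourier f(\xi)$. Again by convexity, as $s$ decreases to $0$, the nonnegative numbers $(1 - \ph_\lambda(s)) / s$ and $-\ph_\lambda'(s)$ increase to $-\ph_\lambda'(0^+) = \psi(\lambda) - b \lambda$. By monotone and dominated convergence, each of $(f - u(s)) / s$ and $-\partial_s u(s)$ has a limit in $\leb^2(\R^d)$ if and only if $(\psi(|\xi|^2) - b |\xi|^2) \fourier f(\xi)$ is square integrable, and this function is then the Fourier transform of the limit. The second term in~\eqref{eq:dn} contributes $b |\xi|^2 \fourier f(\xi)$. Both multipliers are nonnegative, so the two functions are square integrable if and only if their sum $\psi(|\xi|^2) \fourier f(\xi)$ is.
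\end{proof}

Theorems~\ref{thm:krein} and~\ref{thm:ext} together prove Theorem~\ref{Thm:main}.

\subsection{Change of variable}
\label{sec:change}

It remains to relate the above to operators in divergence form. Let $T \in (0, \infty]$, and suppose that $a \ge 0$ and $1 / a$ are locally integrable on $[0, T)$. Then $\sigma(t) = \int_0^t 1 / a$ is an increasing bijection from $[0, T)$ onto an interval $[0, R)$. Since $\sigma' > 0$ almost everywhere, both $\sigma$ and its inverse are locally absolutely continuous. Let $A$ be the image of the measure $a(t) dt$ under $\sigma$, and let $\tilde{u}(t) = u(\sigma(t))$.

The substitution $s = \sigma(t)$ turns $\partial_s$ into $a(t) \partial_t$ and $A(ds)$ into $a(t) dt$. Therefore~\eqref{eq:weak} holds if and only if, for every $h \in C_c^\infty(\R^d)$, the function $w(t) = \langle \tilde{u}(t), h \rangle$ and a version of $a w'$ are locally absolutely continuous on $(0, T)$, with $(a w')' = -a \langle \tilde{u}, \Delta h \rangle$. This is the weak form of
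\[
 \nabla_{t,x} (a(t) \nabla_{t,x} \tilde{u}(t, x)) = 0 .
\]
As $A$ has no atoms, Theorem~\ref{thm:ext} now reads
\[
 \psi(-\Delta) f = -\lim_{t \to 0^+} \frac{\tilde{u}(t) - f}{\sigma(t)} = -\lim_{t \to 0^+} a(t) \partial_t \tilde{u}(t) ,
\]
where the last limit is taken outside a null set of $t$. Either limit exists in $\leb^2(\R^d)$ if and only if $f$ belongs to the domain of $\psi(-\Delta)$.

\end{document}
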